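\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\Cut}{\operatorname{Cut}}

\title{From scattering amplitudes at any loop order to open trees:\\ a topology-independent Loop-Tree Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Loop-Tree Duality opens an $L$-loop Feynman graph into connected trees, with coefficients that depend on the topology of the graph. We determine when these coefficients can be replaced by one function of the on-shell momenta, common to all planar and nonplanar graphs. A locally integrable weight of this kind exists if and only if at least $L-1$ spatial directions are transverse to the external momenta. In dimensional regularization, the solid angle spanned by the extra-dimensional components of the cut momenta is such a weight at every loop order. In exactly four dimensions there is none from five loops on. We also prove, at every loop order, Caron-Huot's conjecture that the unweighted sum of the trees determines the loop integral, for massless propagators and generic, linearly independent external momenta. A one-loop example shows that this statement does not extend to arbitrary masses.
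\end{abstract}

\section{Introduction and motivation}

The accuracy expected from present and future colliders calls for predictions at high perturbative orders. The number of loop topologies grows very quickly with the order, whereas tree amplitudes can be computed recursively without listing any diagram. It is therefore useful to know how much of a multiloop calculation can be reduced to trees.

The Loop-Tree Duality (LTD)~\cite{Catani,Bierenbaum,Capatti,Verdugo} makes this reduction by integrating over the loop energies. Ram\'irez-Uribe et al.\ gave factorized openings for a universal four-loop topology~\cite{four} and for the N$^7$MLT family of fifteen five-loop topologies~\cite{five}. For an arbitrary graph, the opening can be generated algorithmically~\cite{Capatti}. R\'ios-S\'anchez and Rodrigo~\cite{RR} have recently described the resulting spanning-tree representations through regular triangulations of the scattering facet and Jeffrey--Kirwan residues.

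In these representations, the coefficient of a tree depends on the graph from which it came, so the trees do not add up to a tree amplitude. Runkel, Sz\H{o}r, Vesga and Weinzierl~\cite{Runkel} obtained instead a tree-amplitude-like object with graph-dependent factors, and gave recurrence relations for it up to three loops. Caron-Huot~\cite{CH} had found this obstruction at two loops and had removed it in planar gauge theories by means of colour ordering. For nonplanar theories he conjectured that the unweighted forward trees still determine the loop integrals, and gave supporting arguments up to three loops. The statement is still quoted as a conjecture in Ref.~\cite{Maniatis}.

The purpose of this work is to address both questions at all orders. Theorem~\ref{th:weight} gives a single opening formula for all graphs, with a weight that depends only on the cut momenta, and finds the exact number of transverse dimensions that any such formula needs. Extra dimensions have been used before to relate loops to trees~\cite{Qcuts,CHY}. Here they only select the residues, and the propagators are unchanged. Theorem~\ref{th:unique} proves the conjecture of Ref.~\cite{CH} for massless propagators and generic kinematics.

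The paper is organized as follows. Section~\ref{sec:LTD} fixes the notation and recalls the opening of one graph. Section~\ref{sec:weight} treats the universal weight, and Section~\ref{sec:unique} the reconstruction of loops from trees. Examples are given in Section~\ref{sec:examples} and conclusions in Section~\ref{sec:end}.

\section{LTD framework}
\label{sec:LTD}

Consider a connected $L$-loop graph with vertices of any valence and real external momenta $p_1,\dots,p_N$. The line $e$ carries the momentum
\begin{equation}
q_e=\sum_{s=1}^L\beta_{e,s}\,\ell_s+P_e\,,\qquad \beta_e\in\mathbb Z^L\,,
\end{equation}
where $P_e$ is an integer combination of external momenta. A set of $L$ vectors $\beta_e$ is independent exactly when removing those lines leaves a spanning tree, and its determinant is then $\pm1$. The minimal dependent sets are the \emph{bonds}, or minimal edge cuts. Each bond $K$ satisfies $\sum_{e\in K}\pm q_e=P_K$, where $P_K$ is the external momentum that crosses it.

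Let ${\rm Im}\,m_e^2<0$ and $E_e=\sqrt{\qb_e^2+m_e^2}$, with ${\rm Im}\,E_e<0$. We write the propagators, with sign opposite to that of Ref.~\cite{five}, as
\begin{equation}
G(q_e)=\frac1{E_e^2-q_{e,0}^2}=\frac{H(q_e)+H(-q_e)}{2E_e}\,,\qquad
H(\pm q_e)=\frac1{E_e\mp q_{e,0}}\,.
\label{eq:prop}
\end{equation}
The integral over the loop energies is
\begin{equation}
\mathcal A=\int\prod_{s=1}^L\frac{-i\,d\ell_{s,0}}{2\pi}\;\mathcal N\prod_eG(q_e)\,.
\label{eq:A}
\end{equation}
A polynomial numerator $\mathcal N$ is \emph{admissible} if this integral converges absolutely. This property does not depend on the $E_e$. The energies are \emph{nondegenerate} if $\sum_{e\in K}\pm E_e\neq P_{K,0}$ for every bond and all signs. Raised propagators are obtained by differentiating with respect to the masses.

A \emph{cut} $B$ consists of the $L$ lines outside a spanning tree, each with an orientation $k_i=\sigma_iq_{e_i}$, $\sigma_i=\pm1$. Its dual term and its cone are
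\begin{equation}
\mathcal A_B=\frac{\mathcal N\prod_{e\notin B}G(q_e)}{\prod_{e\in B}2E_e}\bigg|_{k_{i,0}=E_{e_i}},\qquad
C_B=\Big\{\sum_ic_i\sigma_i\beta_{e_i}:\ c_i>0\Big\}\subset\mathbb R^L .
\end{equation}
The next statement is the known Jeffrey--Kirwan form of LTD~\cite{JK,RR}. We include a proof, along the lines of Ref.~\cite{BV}, to cover all admissible numerators.

\begin{lemma}\label{le:JK}
Let $\xi\in\mathbb R^L$ lie in no subspace spanned by fewer than $L$ of the $\beta_e$. For an admissible numerator and nondegenerate energies,
\begin{equation}
\mathcal A=\sum_{B:\ \xi\in C_B}\mathcal A_B\,.
\label{eq:JK}
\end{equation}
\end{lemma}

\begin{proof}
Expand the integrand with Eq.~\eqref{eq:prop}. If a product of factors $H$ contains a bond, a signed sum of the corresponding denominators is a nonzero constant, and partial fractioning removes one factor. Repeat this until the lines of each term are independent. In a term with $L$ factors, expand the numerator in powers of the $L$ denominators. The result is
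\begin{equation}
\mathcal N\prod_eG(q_e)=\sum_B\mathcal A_B\prod_{i=1}^LH(k_i)+\mathcal R\,,
\label{eq:pf}
\end{equation}
where each term of $\mathcal R$ is a polynomial times fewer than $L$ factors $H$. The coefficients are identified by multiplying by $\prod_i(E_{e_i}-k_{i,0})$ and going on shell, where no other denominator vanishes.

Now take the Fourier transform with $\exp(-i\sum_s\xi_s\ell_{s,0})$. A term of $\mathcal R$ is polynomial along the directions on which its denominators do not depend. Its transform is therefore supported in the span of its $\beta_e$. Moreover,
\[
\int\frac{-i\,dk_0}{2\pi}\,\frac{e^{-ick_0}}{E-k_0}=\theta(c)\,e^{-icE}.
\]
So, away from the excluded subspaces, the transform is the right-hand side of Eq.~\eqref{eq:JK} with each term multiplied by the exponential of a linear function of $\xi$. The transform of an integrable function is continuous. Letting $\xi\to0$ along its ray proves the claim.
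\end{proof}

\section{Universal weight}
\label{sec:weight}

Fix an integer space-time dimension $d\ge3$, the loop order and the external momenta. The number of transverse spatial directions is
\begin{equation}
n_\perp=d-1-\dim{\rm span}\{\mathbf p_1,\dots,\mathbf p_N\}\,.
\end{equation}
A symmetric function $W$ of $L$ spatial momenta is a \emph{universal weight} if
\begin{equation}
\mathcal A=\sum_BW(\kb_1,\dots,\kb_L)\,\mathcal A_B
\label{eq:universal}
\end{equation}
for every $L$-loop graph and every admissible numerator, at almost all spatial loop momenta with nondegenerate energies. The function $W$ may depend on the external momenta, but not on the graph.

\begin{theorem}\label{th:weight}
A locally integrable universal weight exists if and only if $n_\perp\ge L-1$. Explicitly, let $\kb^\perp$ be the projection of $\kb$ on a fixed transverse subspace of dimension $n$. For $n=L-1$, one may take
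\begin{equation}
W=\begin{cases}
1/2&\text{if the origin is interior to the convex hull of }\kb_1^\perp,\dots,\kb_L^\perp,\\
0&\text{otherwise},
\end{cases}
\label{eq:hull}
\end{equation}
with $W=1/2$ at one loop. For $n\ge L$, one may take the normalized solid angle spanned by the $\kb_i^\perp$,
\begin{equation}
W=\frac{\sqrt{\det\mu}}{\pi^{L/2}}\int_{c_i>0}d^Lc\;e^{-\sum_{ij}c_i\mu_{ij}c_j}\,,\qquad
\mu_{ij}=\kb_i^\perp\cdot\kb_j^\perp\,.
\label{eq:angle}
\end{equation}
\end{theorem}

\subsection{Construction}

The projection annihilates the external momenta. Hence $\qb_e^\perp=X\beta_e$, where $X$ is the $n\times L$ matrix whose columns are the projected loop momenta. In particular, $X$ maps $C_B$ onto the cone spanned by the $\kb_i^\perp$. Lemma~\ref{le:JK} holds at each value of the spatial momenta, so we are free to choose $\xi$ as a function of $X$.

Let $n=L-1$. For almost every $X$, any $L-1$ independent vectors $\beta_e$ have independent images. The kernel of $X$ is then spanned by a vector $\xi$ allowed in Lemma~\ref{le:JK}. The origin is interior to the convex hull exactly when $\sum_ic_i\kb_i^\perp=0$ with all $c_i>0$, that is, when $\xi$ or $-\xi$ lies in $C_B$. Averaging Eq.~\eqref{eq:JK} over these two vectors gives the weight~\eqref{eq:hull}.

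Let $n\ge L$. Almost every $X$ is injective. Average Eq.~\eqref{eq:JK} over $\xi$, with $X\xi$ uniformly distributed on the unit sphere of the image of $X$. The probability that $\xi\in C_B$ is the fraction of this sphere covered by $XC_B$, which is Eq.~\eqref{eq:angle}.

For four-dimensional external momenta, $\mu_{ij}$ can be taken to be the usual extra-dimensional scalar products. Eq.~\eqref{eq:universal} is then an identity in the loop three-momenta and the positive definite matrix $\mu$, and makes no reference to $d$. It therefore applies at every loop order in dimensional regularization, where $d$ enters the measure through $(\det\mu)^{(d-L-5)/2}$.

\subsection{Obstruction in low dimensions}

Suppose that $n_\perp\le L-2$ and that $W$ is universal and locally integrable. We obtain a contradiction using only graphs whose lines all have the same mass.

Name the loop momenta $a,b,c_1,\dots,c_{L-2}$. Let $S$ consist of $c_1,\dots,c_{n_\perp}$ and of external momenta whose spatial parts form a basis of ${\rm span}\{\mathbf p_j\}$. For almost all $\mathbf c_i$, the spatial parts of $S$ form a basis of $\mathbb R^{d-1}$ and generate a lattice $\Lambda$. For $s\in S$ and $t\in S\cup\{a\}$, consider
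\begin{equation}
\begin{aligned}
f_1&=[H(a)+H(-a)]\,[H(b)+H(-b)]\,,\\
f_2&=H(a)H(b)+H(b)H(-a-b)+H(-a-b)H(a)\,,\\
f_3&=[H(a)-H(a+s)]\,[H(b)+H(-b)]\,,\\
f_4&=[H(a)-H(a+s)]\,[H(b)-H(b+t)]\,,
\end{aligned}
\label{eq:tests}
\end{equation}
each multiplied by $\prod_i[H(c_i)+H(-c_i)]$.

These are integrands of graphs with polynomial numerators. Start from one vertex carrying all external legs. A factor $H(v)+H(-v)$ is a self-loop, and $f_2$ is a sunrise attached to that vertex. For $H(v)-H(v+t)$, take the line or leg that carries $t$ into a vertex and move its end to a new vertex. Then join the two vertices by lines with momenta $v$ and $v+t$. No other momentum changes.

The numerators are admissible. Indeed, $H(v)+H(-v)=O(v_0^{-2})$, and
\[
\int dv_0\,|H(v)-H(v+t)|\log^j(2+|v_0|)=O\big(\log^{j+1}(2+|t_0|)\big)\,,\qquad j=0,1\,.
\]
Also, $f_2$ is an energy-independent multiple of the integrable function $H(a)H(b)H(-a-b)$. The dependence of the numerators on the $E_e$ is harmless, because Eq.~\eqref{eq:universal} is linear in $\mathcal N$ and need only be imposed on a countable basis.

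The energies are nondegenerate almost everywhere. In each graph the polynomials $\qb_e^2+m^2$ are irreducible and pairwise nonproportional, so their square roots and the constant $1$ are linearly independent analytic functions.

The four energy integrals are $1,1,0,0$. For $f_1$, $f_3$ and $f_4$, this follows because $H(v)+H(-v)$ integrates to $1$ and $H(v)-H(v+t)$ to $0$. For $f_2$ it follows from Lemma~\ref{le:JK}, since its three cones tile the plane. The integrands already have the form~\eqref{eq:pf}, so their nonzero dual terms are the displayed signs.

From now on $a,b,c_i,s,t$ denote spatial parts. Define
\[
V(a,b)=\sum_{\pm}W(a,b,\pm c_1,\dots,\pm c_{L-2})\,,\qquad \Delta(b)=V(a,b)-V(a+s,b)\,.
\]
Applied to Eq.~\eqref{eq:tests}, universality gives, almost everywhere,
\begin{align}
V(a,b)+V(-a,b)+V(a,-b)+V(-a,-b)&=1\,,\label{eq:four}\\
V(a,b)+V(b,-a-b)+V(-a-b,a)&=1\,,\label{eq:three}\\
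\Delta(-b)=-\Delta(b)\,,\qquad \Delta(b+t)&=\Delta(b)\,.
\end{align}
By Kronecker's theorem, $\Lambda+\mathbb Za$ is dense for almost every $a$. A locally integrable function invariant under a dense group of translations is constant almost everywhere. Thus $\Delta$ is constant, and it vanishes because it is odd.

It follows that $V$ is $\Lambda$-periodic in $a$, and by symmetry also in $b$. Let $\overline V$ be its mean over the torus $(\mathbb R^{d-1}/\Lambda)^2$. The substitutions in Eqs.~\eqref{eq:four} and~\eqref{eq:three} preserve the uniform measure on this torus. Hence $4\overline V=1$ and $3\overline V=1$. This contradiction completes the proof of Theorem~\ref{th:weight}.

\subsection{Complete amplitudes}

A universal weight can be taken outside the sum over graphs. We show this for a real scalar with a polynomial potential. Let $\mathcal M_N^{(L)}$ be the sum of all connected $L$-loop graphs, without external propagators. The propagator is $\chi(\qb)/(m^2-q^2-i\epsilon)$, where $m$ is real, $\epsilon>0$, and the cutoff $\chi$ is bounded, even and compactly supported. The loop measure is $-i\,d^d\ell/(2\pi)^d$.

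Choose $0<\delta<\epsilon$, let $\langle\cdot\rangle$ be the uniform average over the complex disc $|z|<\delta$, and set
\begin{equation}
R(D)=\Big\langle\frac1{D+z}\Big\rangle=\frac{\overline D}{\max(|D|^2,\delta^2)}\,.
\end{equation}
Let $\mathcal M^{(0)}$ be the complete tree amplitude with propagator $\chi(\qb)R(m^2-q^2-i\epsilon)$. This propagator is the original one for real $q$, and it remains bounded for complex $q_0$. With either weight of Theorem~\ref{th:weight},
\begin{equation}
\mathcal M_N^{(L)}=\frac1{L!}\bigg\langle\int\prod_{i=1}^L\frac{d^{d-1}\kb_i\,\chi(\kb_i)}{(2\pi)^{d-1}\,2k_{i,0}}\;
W\;\mathcal M^{(0)}_{N+2L}(p_1,\dots,p_N,k_1,-k_1,\dots,k_L,-k_L)\bigg\rangle,
\label{eq:amp}
\end{equation}
where $k_{i,0}=\sqrt{\kb_i^2+m^2-i\epsilon+z_i}$ and the $z_i$ are averaged independently.

To prove this, add an independent $z_e$ to the squared mass of every line and average. The loop integral is unchanged, since $R(D)=1/D$ for real momenta. The energies are nondegenerate for almost all $z_e$, so Eq.~\eqref{eq:universal} applies. In each dual term, average first over the $z_e$ of the uncut lines, which produces the factors $R$. Since $\langle|D+z|^{-1}\rangle\le2/\delta$, every term is absolutely integrable, and we may use its own cut momenta as integration variables.

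Finally, graphs with an ordered cut correspond, up to isomorphism, one to one to trees with $N+2L$ labelled legs. Such trees have no nontrivial automorphisms, so the automorphism group of a graph acts freely on its ordered cuts. This cancels the symmetry factors and leaves the factor $1/L!$.

No diagram is excluded from Eq.~\eqref{eq:amp}, not even self-energy insertions. Its integrand is computed by the ordinary Berends--Giele recursion~\cite{BG} at any loop order. The formula is exact at finite regulators; we do not claim that they can be removed under the integral sign.

\section{Reconstruction from trees}
\label{sec:unique}

In this section all propagators are massless and may be raised to any power. The numerators are arbitrary polynomials in the $\ell_s\cdot\ell_t$ and in the components of the $\ell_s$ along a fixed space containing the external vectors. In dimensional regularization these are independent variables, and inverse propagators are affine functions of them~\cite{Baikov}.

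Each leg may be light-like or off shell. The kinematics is \emph{generic} if $p_1,\dots,p_{N-1}$ are linearly independent and every rational linear relation among their scalar products follows from the conditions $p_j^2=0$ on the light-like legs. We assume that some scalar product is nonzero, since otherwise every integral is scaleless. Almost all $d$-dimensional external momenta are generic, and so are almost all four-dimensional ones if $N\le5$.

A \emph{relabelling} is a map $\ell_s\to\sum_tU_{st}\ell_t+P_s$, where $U\in GL_L(\mathbb Z)$ and the $P_s$ are integer combinations of legs. We identify a line $e$ with its momentum up to sign, so that its inverse propagator is $e^2$. A \emph{topology} $\tau$ is the set of distinct loop-dependent lines of an $L$-loop graph, in any labelling. A subset whose $\beta_e$ have rank $L$ is again a topology, obtained by contracting the other lines.

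An integrand is \emph{scaleless} if, after a relabelling, some nonempty group of loop momenta occurs only in denominators that involve no other loop momentum and at most one leg, which is light-like. Such an integrand integrates to zero, and it remains scaleless when denominators are removed.

We show below that the $e^2$, $e\in\tau$, can be completed to affine coordinates. Suppose that the topology of a Feynman integrand $f$ contains $\tau$. Let $[f]_\tau$ be its class modulo functions that lack at least one of the poles $e^2=0$, $e\in\tau$, with coefficients regular at a generic common zero of these $e^2$. In coordinates, $[f]_\tau$ is the part of the Laurent expansion in which every $e^2$ has a negative power. For a finite sum $F=\sum_\alpha f_\alpha$ of Feynman integrands, define
\begin{equation}
\Cut_\tau F=\sum_{\alpha,\gamma}[f_\alpha\circ\gamma]_\tau\,.
\end{equation}
The sum is over the finitely many relabellings $\gamma$ for which the topology of $f_\alpha\circ\gamma$ contains $\tau$.

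For $\tau=\{\ell_1,\dots,\ell_L\}$, this is the sum of all the trees with equal weights, the \emph{classical cut} of Ref.~\cite{CH}. Higher poles stand for derivatives of the on-shell delta functions. The conjecture of Ref.~\cite{CH} states that two combinations of Feynman integrals with equal classical cuts are equal.

\begin{theorem}\label{th:unique}
Let the propagators be massless and the kinematics generic. If the classical cut of $F$ vanishes, then $F$ is a sum of scaleless integrands and of differences $f-f\circ\gamma$. In particular, $F$ integrates to zero in dimensional regularization.
\end{theorem}

We will recover the higher cuts from the classical cut, one line at a time. The difficulty is that different propagators can become proportional on a cut. For example, $(u+v)^2=-(u-v)^2$ when $u^2=v^2=0$. We first classify these coincidences, and then show that a suitable order of the lines avoids them.

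\subsection{Graphs and cells}

Let $\hat\tau$ be $\tau$ together with the legs. It is the set of lines of a vacuum graph, obtained by contracting bridges and repeated lines and joining all legs at a new vertex. For $N=2$, the two legs form one line. The lines of $\tau$ are called internal. This graph is 3-edge-connected, because its lines are nonzero and distinct.

We regard each line as an integer linear form $e(x)$ on the lattice of cycles $x$, and write $\equiv$ for congruence modulo 2. Three standard facts will be used.

\begin{itemize}
\item[(G1)] For each line $e$, there are two cycles that have only $e$ in common. If $e$ is internal, one of them can be chosen to avoid the legs. This follows from Menger's theorem, with unit capacity at the new vertex in the second case. For a self-loop, take the same cycle twice. Evaluating on such pairs shows that the bilinear forms $e\otimes e$ of distinct lines are independent, and that the $e^2$, $e\in\tau$, are independent modulo constants.
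\item[(G2)] A set of lines whose sum is $\equiv0$ is an edge cut, so a signed sum of these lines vanishes. Hence sets of lines have the same rank over $\mathbb R$ and over $\mathbb F_2$, and distinct lines are not congruent.
\item[(G3)] Every class of cycles modulo 2 contains an $x$ with all $e(x)\in\{0,\pm1\}$. It is obtained by orienting an Eulerian subgraph.
\end{itemize}

A \emph{cell} is a subset of $\hat\tau$ with at least one internal line and no off-shell leg, of one of two forms:
\begin{align*}
\text{triangle (rank 2):}&\quad\{u,\ v,\ u-v\}\,,\\
\text{tetrahedron (rank 3):}&\quad\{w_1,\ w_2,\ w_3,\ w_4,\ w_1+w_2,\ w_1+w_4\}\,,\qquad \textstyle\sum_iw_i=0\,.
\end{align*}
Each line of a tetrahedron lies in two of its triangles, and these span it. A cell $\Phi$ has the following property.

\begin{itemize}
\item[(C)] For any $J\subset\hat\tau$, the intersection of the spans of $J$ and $\Phi$ is spanned by lines of $\Phi$. In particular, $\Phi$ contains every line in its span.
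\end{itemize}

By (G2), it is enough to check this over $\mathbb F_2$. There, the only subspace not spanned by lines of $\Phi$ is the one generated by $w_1+w_3$. If this were the intersection, the real intersection would be one-dimensional and, again by equality of ranks, would lie in the three planes spanned by $\{w_1,w_3\}$, $\{w_2,w_4\}$ and $\{w_1+w_2,w_1+w_4\}$. But these planes meet only at the origin.

A cell contains at most one leg. Otherwise it is a tetrahedron whose internal lines differ only by combinations of two legs. Their squares span at most three dimensions modulo constants, so by (G1) there are at most three internal lines. The cell then contains three dependent light-like legs. This means that $N=3$ and that all scalar products vanish, which we have excluded. Likewise, a cell with a leg requires $N\ge3$. The legs outside a cell therefore span all external momenta.

\subsection{Coincident propagators}

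\begin{lemma}\label{le:flip}
Let $\tau$, $\tau\cup\{g\}$ and $\tau\cup\{g'\}$ be three distinct topologies. Suppose that $g'^2$ is a linear combination of $g^2$ and the $e^2$, $e\in\tau$. Then $g$ lies in a cell $\Phi$ of $\tau\cup\{g\}$ and, up to signs,
\begin{align*}
g=u-v\,,\qquad g'=u+v\qquad&\text{if $\Phi$ is a triangle},\\
g=w_1+w_2\,,\qquad g'=w_1+w_3\qquad&\text{if $\Phi$ is a tetrahedron}.
\end{align*}
Set $h=0$ in the first case and $h=w_1+w_4$ in the second. Then every vector $(\pm g\pm g'\pm h)/2$ is a line of $\Phi$.
\end{lemma}

\begin{proof}
By (G1), the coefficients of the combination are unique and rational. By genericity, its constant part follows from the light-like conditions. Hence
\begin{equation}
g'\otimes g'=\lambda\,g\otimes g+\sum_{e\in\hat\tau}\lambda_e\,e\otimes e\,,
\label{eq:rel}
\end{equation}
with $\lambda_e=0$ for off-shell legs. Also $\lambda\ne0$, by (G1).

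We first show that $\lambda<0$, using minima over classes modulo 2 as in lattice reduction theory~\cite{CS}. If $\lambda>0$, add a large multiple of $\sum_ee\otimes e$ to both sides, so that all coefficients are positive. By (G3), the minimum of either quadratic form over the class of $x$ is the sum of the coefficients of the lines with $e(x)$ odd. The characters $(-1)^{e(x)}$ of incongruent lines are independent. Comparing the two sides gives $g\equiv g'$, $\lambda=1$ and $\lambda_e=0$. Then $g'=\pm g$, a contradiction.

Consider the graph containing $g'$, in which $g'$ is not a self-loop. If $g'$ lay in no three-line cut, Menger's theorem would give three cycles $x_1,x_2,x_3$ with $g'(x_i)=1$ that pairwise share only $g'$. Eq.~\eqref{eq:rel} would give $\lambda\,g(x_i)g(x_j)=1$ for all three pairs. Their product contradicts $\lambda<0$. Thus $g'=u+v$ with $u,v\in\hat\tau$, and
\[
u\otimes v+v\otimes u=\lambda\,g\otimes g+\sum_e\lambda'_e\,e\otimes e\,.
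\]

Now pass to the graph containing $g$, and restrict to the cycles that avoid $u$. The left-hand side vanishes. By (G1), applied after deleting $u$ and contracting repeated lines, every other line with a nonzero coefficient must coincide up to sign with a second such line. These two lines and $u$ are then dependent. The same holds with $v$ in place of $u$.

In particular, there is a line $r\equiv g+u$ with a nonzero coefficient. If $r=\pm v$, then $g=\pm(u-v)$, which is the first case. Otherwise $g,u,v$ are independent. Deleting $v$ then gives lines $r'\equiv g+v$ and $h\equiv r+v$. By (G2), the lines $u,r,v,r'$, with suitable signs, are vectors $w_1,w_2,w_3,w_4$ of zero sum. A line congruent to $w_1+w_j$ is a signed sum of $w_1$ and $w_j$, and also of the other two $w_i$, so it equals $\pm(w_1+w_j)$. This identifies $g$, $g'$ and $h$.

By uniqueness, Eq.~\eqref{eq:rel} is the relation $g^2+g'^2=2u^2+2v^2$ or the relation $g^2+g'^2+h^2=\sum_iw_i^2$. So none of these lines is an off-shell leg, and $\Phi$ is a cell. The half-sums are $\pm u,\pm v$ in the first case and $\pm w_i$ in the second.
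\end{proof}

\subsection{Choice of the order of the cuts}

A line $g$ of a topology $\sigma$ is \emph{rigid} if $\tau=\sigma\setminus\{g\}$ is a topology and there is no $g'$ as in Lemma~\ref{le:flip}. The \emph{blocks} of $\sigma$ form the finest partition of its lines for which the spans of the $\beta_e$ are in direct sum. By (C), the span of a cell meets the span of the external momenta only along its leg, if it has one. Hence the internal lines of a cell lie in a single block.

We call $\sigma$ \emph{good} if no block is the set of internal lines of a cell. Such a block depends only on its own loop momenta and on at most one light-like leg. Therefore every topology that is not scaleless is good.

\begin{lemma}\label{le:order}
A good topology $\sigma$ with more than $L$ lines has a rigid line whose removal leaves a good topology.
\end{lemma}

\begin{proof}
Choose a block $M$ with at least two lines. Removing one of them leaves a topology and does not affect the other blocks. If no cell meets $M$, any line of $M$ will do, by Lemma~\ref{le:flip}. Otherwise, let $\Phi$ be a cell that meets $M$ and is maximal under inclusion.

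A \emph{handle} for an internal line $g\in\Phi$ is a set $J\subset\hat\sigma\setminus\Phi$ such that $g=\sum_{e\in J}e$, with suitable orientations, and no proper subset of $J$ has an internal line of $\Phi$ in its span.

\emph{A line with a handle is rigid.} Suppose that $g'$ exists, and let $\Phi'$ and $h$ be given by Lemma~\ref{le:flip}. If $\Phi'\subset\Phi$, then $J$ is also a handle relative to $\Phi'$. Otherwise $\Phi\not\subset\Phi'$, by maximality. Some triangle of $\Phi$ through $g$ is then not contained in $\Phi'$, and by (C) its two other lines form a handle relative to $\Phi'$. In either case, call this handle $J$.

Since $g+g'+h\equiv0$, we may apply (G2) in the graph containing $g'$. It gives a partition $J=J_1\cup J_2$ with
\[
\sum_{e\in J_1}e-\sum_{e\in J_2}e=\pm g'\pm h\,.
\]
The two partial sums add up to $g$, so both are lines of $\Phi'$, by Lemma~\ref{le:flip}. Thus $J_1$ and $J_2$ are proper subsets, and at least one of the two sums is internal. This contradicts the definition of a handle.

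\emph{A handle exists.} Since $\sigma$ is good, $M$ contains lines outside $\Phi$. Since $M$ is a block and the legs outside $\Phi$ span the external momenta, the spans of $\Phi$ and $\hat\sigma\setminus\Phi$ share a loop-dependent vector. By (C), they share an internal line of $\Phi$. Among the sets $J\subset\hat\sigma\setminus\Phi$ whose span contains an internal line $g\in\Phi$, choose one with the fewest internal lines, and then with the fewest elements. It is a handle, and its internal lines lie in $M$.

\emph{The set $M\setminus\{g\}$ is a block.} Suppose that it splits into nonempty parts $M_1,M_2$ with independent spans. Then $\beta_g$ has a nonzero component in each. Write $g=b+c$ in a triangle of $\Phi$. The two components must be $\beta_b$ and $\beta_c$. So one of $b,c$ is an internal line spanned by $J\cap M_1$ and the legs outside $\Phi$. As $J\cap M_2$ is nonempty, this contradicts the choice of $J$.

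Removing $g$ therefore proves the lemma, unless $M\setminus\{g\}$ is the set of internal lines of a cell $\Psi$. In that case, (C) shows that every triangle of $\Phi$ through $g$ contains a leg outside $\Psi$. As $\Phi$ has at most one leg, $\Phi=\{g,b,p\}$, with $b\in\Psi$ and a leg $p\notin\Psi$.

We then remove $b$ instead. A triangle of $\Psi$ through $b$ provides a handle, so $b$ is rigid. Since $\beta_b=\pm\beta_g$, the set $M\setminus\{b\}$ is a block. Suppose that it is the set of internal lines of a cell $\Psi'$. By (C), the other internal lines of $\Psi$ do not span $b$. This forces $\Psi=\{b,r,p'\}$ and $\Psi'=\{g,r,p''\}$, with legs $p'$ and $p''$. Then $p+p'+p''\equiv0$, which gives three dependent light-like legs. This case has been excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
We first show that $\Cut_\sigma F=0$ for every good $\sigma$, by induction on the number of lines. With $L$ lines, this is the hypothesis up to a relabelling. Otherwise take $g$ from Lemma~\ref{le:order}, so that $\Cut_\tau F=0$ for $\tau=\sigma\setminus\{g\}$.

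Use coordinates that include all $e^2$, $e\in\sigma$, and take the polar part in $g^2$ of the Laurent coefficients of $\Cut_\tau F$. By rigidity, no other denominator becomes a multiple of $g^2$ when the lines of $\tau$ are on shell. Only the terms that contain $g$ contribute, and they give $\Cut_\sigma F$. Hence $\Cut_\sigma F=0$.

We finish with the method of maximal cuts~\cite{BCJK}. Discard the scaleless terms of $F$. This does not change $\Cut_\sigma F$ for any $\sigma$ that is not scaleless, so these cuts still vanish. Let $\sigma$ be a remaining topology with the largest number of lines. Relabel all terms with equivalent topologies so that they have topology $\sigma$, add them, and average over the finite group $\Gamma_\sigma$ of relabellings that preserve $\sigma$. Call the result $f$.

These operations change $F$ only by relabelling differences, and they preserve all cuts. Therefore $0=\Cut_\sigma F=|\Gamma_\sigma|\,[f]_\sigma$. In our coordinates $f$ is a Laurent polynomial, so each of its monomials lacks one of the poles. Thus $f$ is a sum of terms with fewer lines, and rewriting it in this way changes no cut. Repeating the procedure removes all terms in finitely many steps.
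\end{proof}

\section{Specific topologies}
\label{sec:examples}

\paragraph{Two loops.}
The weight~\eqref{eq:angle} is the angle between $\kb_1^\perp$ and $\kb_2^\perp$, divided by $2\pi$. Consider the scalar vacuum sunrise, with $q_1+q_2+q_3=0$. Cutting lines $i,j$ with equal or opposite orientations gives
\[
\mathcal A^\pm_{ij}=\frac1{4E_iE_j\,[E_k^2-(E_i\pm E_j)^2]}\,.
\]
The difference $\mathcal A^+_{ij}-\mathcal A^-_{ij}$ is $1/\lambda$, where $\lambda=\lambda(E_1^2,E_2^2,E_3^2)$ is the symmetric K\"all\'en function. The angles $\theta_{ij}$ between the $\qb_i^\perp$ add up to $2\pi$. Hence
\[
\mathcal A=\sum_{i<j}\Big[\frac{\theta_{ij}}\pi\mathcal A^+_{ij}+\Big(1-\frac{\theta_{ij}}\pi\Big)\mathcal A^-_{ij}\Big]=\sum_{i<j}\mathcal A^-_{ij}+\frac2\lambda\,,
\]
and the angles drop out. For $E_i=1$ this is $3/4-2/3=1/12$, in agreement with the causal expression $1/[4E_1E_2E_3(E_1+E_2+E_3)]$.

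\paragraph{Five loops.}
Four transverse directions are necessary and sufficient for a universal weight. With Eq.~\eqref{eq:hull}, each spanning tree appears in two opposite orientations, with weight $1/2$ each. This opens the fifteen channels of Ref.~\cite{five} at once. It also opens the cube, a five-loop graph with 384 spanning trees, which is not among those channels. Indeed, at $L=5$ each channel has eight vertices and contains the pentagon formed by the sets $1$, $12$, $123$, $1234$ and $6$, whereas the cube has eight vertices and no odd cycle.

\paragraph{Self-energy insertion.}
Take the massless topology $\{k,\ell,k+\ell,k+p\}$ with $p^2\neq0$. Its only cell is $\{k,\ell,k+\ell\}$. The line $k+\ell$ is not rigid, since it can be exchanged for $k-\ell$. The line $k$ has the handle $\{k+p,p\}$. The maximal cut is therefore recovered by first cutting $\ell$, $k+\ell$ and $k+p$, and cutting $k$ last.

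\paragraph{Massive bubble.}
For $p^2=0$, the integrand $1/[(\ell^2-m^2)((\ell+p)^2-m^2)]$ has a classical cut proportional to $1/(2\ell\cdot p)+1/(-2\ell\cdot p)=0$. Reference~\cite{CH} notes this cancellation for $m=0$, where the integral is scaleless. For $m\ne0$, the integral is a nonzero multiple of $\Gamma(2-d/2)\,m^{d-4}$. Thus Theorem~\ref{th:unique} cannot hold for arbitrary masses.

\section{Conclusions and outlook}
\label{sec:end}

We have replaced the opening of multiloop graphs family by family with one formula, Eq.~\eqref{eq:universal}, whose weight is the same for all topologies. A locally integrable weight exists exactly when $L\le n_\perp+1$. In four dimensions this allows at most four loops, and only one loop when the external three-momenta span space. In dimensional regularization the solid angle~\eqref{eq:angle} works at every order. We have also shown that, for massless propagators and generic kinematics, the unweighted trees fix a loop integrand up to relabellings and scaleless terms.

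Two extensions remain open. Theorem~\ref{th:weight} assumes convergent energy integrals, and so does not cover the highest numerator powers that occur in gravity. Theorem~\ref{th:unique} allows any numerator, but it does not cover identities that rely on the linear dependence of six or more four-dimensional external momenta.

\begin{thebibliography}{99}
\bibitem{Catani} S.~Catani, T.~Gleisberg, F.~Krauss, G.~Rodrigo and J.-C.~Winter, \emph{From loops to trees by-passing Feynman's theorem}, arXiv:0804.3170.
\bibitem{Bierenbaum} I.~Bierenbaum, S.~Catani, P.~Draggiotis and G.~Rodrigo, \emph{A tree-loop duality relation at two loops and beyond}, arXiv:1007.0194.
\bibitem{Capatti} Z.~Capatti, V.~Hirschi, D.~Kermanschah and B.~Ruijl, \emph{Loop Tree Duality for multi-loop numerical integration}, arXiv:1906.06138.
\bibitem{Verdugo} J.~J.~Aguilera-Verdugo et al., \emph{Open loop amplitudes and causality to all orders and powers from the loop-tree duality}, arXiv:2001.03564.
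\bibitem{four} S.~Ram\'irez-Uribe et al., \emph{Universal opening of four-loop scattering amplitudes to trees}, arXiv:2006.13818.
\bibitem{five} S.~Ram\'irez-Uribe, R.~J.~Hern\'andez-Pinto, G.~Rodrigo and G.~F.~R.~Sborlini, \emph{From five-loop scattering amplitudes to open trees with the Loop-Tree Duality}, arXiv:2211.03163.
\bibitem{RR} J.~R\'ios-S\'anchez and G.~Rodrigo, \emph{The geometry of multiloop Feynman Integrals from the Scattering Facet}, arXiv:2609.18668.
\bibitem{Runkel} R.~Runkel, Z.~Sz\H{o}r, J.~P.~Vesga and S.~Weinzierl, \emph{Integrands of loop amplitudes within loop-tree duality}, arXiv:1906.02218.
\bibitem{CH} S.~Caron-Huot, \emph{Loops and trees}, arXiv:1007.3224. The conjecture is Eq.~(2.10).
\bibitem{Maniatis} M.~Maniatis, \emph{Perturbative construction of amplitudes from on-shell trees with vacuum pairs: the all-plus four-gluon amplitude through order $g^6$}, arXiv:2606.02702.
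\bibitem{Qcuts} C.~Baadsgaard et al., \emph{New representations of the perturbative S-matrix}, arXiv:1509.02169.
\bibitem{CHY} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{One-loop corrections from higher dimensional tree amplitudes}, arXiv:1512.05001.
\bibitem{JK} L.~C.~Jeffrey and F.~C.~Kirwan, \emph{Localization for nonabelian group actions}, Topology 34 (1995) 291.
\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 32 (1999) 715.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, \emph{Recursive calculations for processes with $n$ gluons}, Nucl.\ Phys.\ B 306 (1988) 759.
\bibitem{Baikov} P.~A.~Baikov, \emph{Explicit solutions of the multi-loop integral recurrence relations and its application}, arXiv:hep-ph/9611449.
\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc.\ R.\ Soc.\ Lond.\ A 436 (1992) 55.
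\bibitem{BCJK} Z.~Bern, J.~J.~M.~Carrasco, H.~Johansson and D.~A.~Kosower, \emph{Maximally supersymmetric planar Yang--Mills amplitudes at five loops}, arXiv:0705.1864.
\end{thebibliography}

\end{document}
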